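\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title[Averages of traces by counting degrees]{Averages of traces of random unitary matrices by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bendel, Cahill, Conrey, Harrison Barraclough, Irfan, Snaith and Tyulenev used the Ratios Theorem to evaluate the average over $U(N)$ of any product of traces whose exponents on $U$ sum to at most $2N+1$. We give a short proof of their formula from Weyl's integration formula, Taylor's theorem and one division of polynomials. It uses no ratios formula, character theory or operator determinants. The proof works for sums up to $2N+3$, which is best possible. We also reprove their two formulae that hold for every $N$, the second in a shorter form.
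\end{abstract}
\maketitle

\section{Introduction}

Diaconis and Shahshahani \cite{DS} discovered that the low moments of the traces of a random unitary matrix are exactly Gaussian (see \cite{DE} for the corrected range). Let $N\geq1$, let $dU$ be Haar probability measure on $U(N)$, and for positive integers $\alpha_k,\beta_l$ consider
\begin{equation}\label{eq:avg}
\int_{U(N)}\prod_{k=1}^K\Tr\big((U^\dagger)^{\alpha_k}\big)\prod_{l=1}^L\Tr\big(U^{\beta_l}\big)\,dU .
\end{equation}
Replacing $U$ by $e^{\mathrm i\theta}U$ shows that this vanishes unless the $\alpha$'s and the $\beta$'s have the same sum, which we call $n$. Their theorem says that for $n\leq N$ one may treat the $\Tr(U^k)$ as independent complex Gaussians of variance $k$. Larger values of $n$ are needed in number theory, for instance in the study of almost-primes in short intervals \cite{BCIS,KL}.

Several results reach beyond $n=N$. The average of two traces goes back to Dyson \cite{Dy}. Soshnikov \cite{So} expressed all the joint cumulants as alternating sums, which were studied further by Soshnikov and Wu \cite{SW}. Kuperberg and Lal\'in \cite{KL} treated four traces for $n\leq 2N+1$. Bendel et al.\ \cite[Theorem 7.1]{B} then found a formula for any number of traces in that range: the Gaussian (``zero-swap'') term is corrected by an explicit sum over subsets of the exponents (the ``one-swap'' term). Their proof starts from the Ratios Theorem \cite{CFZ}, as differentiated in \cite{CS} and rearranged in \cite{DeS}, and extracts a coefficient from a Laurent expansion in $K+L$ variables.

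There are two other routes to this correction. Irfan \cite{I} writes \eqref{eq:avg}, for every $N$, as the Gaussian term plus corrections built from Charlier polynomials, using Frobenius's character formula and Bernstein operators. Only the first correction is present when $n\leq 2N+3$, so that range is already in \cite{I}, with the answer in a different form. Alternatively, the generating function of \eqref{eq:avg} is a Toeplitz determinant, which the identity of Geronimo and Case \cite{GC} and Borodin and Okounkov \cite{BO} converts into a Fredholm determinant. Murthy \cite{Mu} expands this to obtain finite-$N$ corrections to unitary integrals. The identity has short proofs by the theory of Toeplitz and trace class operators \cite{BW,Bo}, after which one must still dispose of the higher Fredholm terms and extract coefficients.

In this paper we verify the formula directly. Both sides are linear in the product of the traces of $U$, so we may replace that product by more convenient polynomials in the traces. Two kinds suffice. For products of $N$ coefficients of $1/\det(1-uU)$, the average is Gaussian, and the correction vanishes because a certain polynomial has degree at most $N$. For multiples of a coefficient of $\det(1-uU)$ beyond the $N$th, the average is zero, and one division shows that the correction cancels the Gaussian term.

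The inner product and shifts that we use are standard in the theory of symmetric functions \cite[Chapter I]{Ma}. Lemma \ref{lem:split} is also classical: phrased with Schur functions, it is the basis of \cite{DS}. The substitution in \eqref{eq:Phi} is suggested by the vertex operators of \cite{Ok,BO}. What we believe to be new is the verification in Theorem \ref{thm:key}. None of the results just cited is assumed.

The three main theorems of \cite{B} appear below as Theorem \ref{thm:one}, for a single trace of a power of $U^\dagger$; Theorem \ref{thm:two}, for two traces of each kind; and Theorem \ref{thm:general}, the general formula. The proof of the last depends only on Section \ref{sec:tool}.

\section{Polynomials in the traces and the characteristic polynomial}\label{sec:tool}

Weyl's integration formula states that if $\varphi$ is a continuous symmetric function of the eigenvalues $x_1,\ldots,x_N$ of $U$ (or equally of $U^\dagger$), then
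\begin{equation}\label{eq:weyl}
\int_{U(N)}\varphi\,dU=\frac1{N!}\oint\cdots\oint\varphi(x)\prod_{i\neq j}\Big(1-\frac{x_j}{x_i}\Big)\prod_{i=1}^N\frac{dx_i}{2\pi\mathrm i\,x_i},
\end{equation}
with each integral taken over the unit circle.

Let $\cP=\mathbb R[p_1,p_2,\ldots]$, graded by giving the indeterminate $p_k$ \emph{weight} $k$. For $f\in\cP$ and a square matrix $X$, let $f(X)$ be the value of $f$ at $p_k=\Tr(X^k)$. We wish to compare
\[
M_N(f,g)=\int_{U(N)}f(U^\dagger)\,g(U)\,dU
\]
with the Gaussian inner product, defined on monomials by
\begin{equation}\label{eq:gauss}
\langle p_{\alpha_1}\cdots p_{\alpha_K},\,p_{\beta_1}\cdots p_{\beta_L}\rangle=\sum_\sigma\prod_{k=1}^K\beta_{\sigma(k)}\,\delta(\alpha_k=\beta_{\sigma(k)}).
\end{equation}
Here $\sigma$ runs over the bijections $\{1,\ldots,K\}\to\{1,\ldots,L\}$, and $\delta$ is the indicator of the condition shown. The monomials are orthogonal and have positive norm, and $\langle f,1\rangle$ is the constant term of $f$. Auxiliary variables such as $u,y,z$ are treated as scalars and are never conjugated.

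Define $c_m,h_m\in\cP$, of weight $m$, by
\[
C(u)=\sum_{m\geq0}c_mu^m=\exp\Big(-\sum_{k\geq1}\frac{p_ku^k}{k}\Big),\qquad H(u)=\sum_{m\geq0}h_mu^m=\frac1{C(u)}.
\]
At a matrix $X$, the series $C(u)$ becomes $\det(1-uX)$.

Write $f[p_k+a_k]$ for the result of replacing $p_k$ by $p_k+a_k$ for every $k$. Sorting the bijections in \eqref{eq:gauss} by the partner of one factor gives $\langle f,p_kg\rangle=\langle k\,\partial f/\partial p_k,g\rangle$. By Taylor's theorem $\exp(\sum_ka_k\,\partial/\partial p_k)f=f[p_k+a_k]$, and so
\begin{equation}\label{eq:shift}
\langle f,C(u)g\rangle=\langle f[p_k-u^k],g\rangle,\qquad\langle f,H(u)g\rangle=\langle f[p_k+u^k],g\rangle .
\end{equation}
These are identities between polynomials in $u$.

Let $\cV_N$ be the span of the products $h_{m_1}\cdots h_{m_N}$ with all $m_j\geq0$, that is, of the coefficients of $H(y_1)\cdots H(y_N)$. Let $\cI_N$ be the ideal of $\cP$ generated by the $c_m$ with $m>N$.

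\begin{lemma}\label{lem:split}
We have $\cP=\cV_N\oplus\cI_N$ as graded vector spaces. For every $f\in\cP$,
\[
M_N(f,g)=\begin{cases}\langle f,g\rangle&\text{if }g\in\cV_N,\\0&\text{if }g\in\cI_N.\end{cases}
\]
\end{lemma}

\begin{proof}
Put $Y=\diag(y_1,\ldots,y_N)$. Applying \eqref{eq:shift} $N$ times gives
\begin{equation}\label{eq:repro}
\langle f,H(y_1)\cdots H(y_N)\rangle=f(Y),
\end{equation}
so $f$ is orthogonal to $\cV_N$ exactly when $f(Y)$ vanishes identically. Since $c_m+p_m/m$ is a polynomial in $p_1,\ldots,p_{m-1}$, every $f$ is a polynomial in the $c_m$. We have $c_m(Y)=0$ for $m>N$, while $c_1(Y),\ldots,c_N(Y)$ take arbitrary complex values. Hence $\cV_N^\perp=\cI_N$. The weight spaces are finite-dimensional and mutually orthogonal, so the decomposition follows.

If $g\in\cI_N$ then $g(U)=0$ on $U(N)$, so $M_N(f,g)=0$. For the other case take distinct $y_j$ in the open unit disc. Using \eqref{eq:weyl} for $U^\dagger$, with $X=\diag(x_1,\ldots,x_N)$,
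\[
\int_{U(N)}\frac{f(U^\dagger)\,dU}{\prod_j\det(1-y_jU)}=\frac1{N!}\oint\cdots\oint f(X)\,\frac{\prod_{i\neq j}(x_i-x_j)}{\prod_{i,j}(x_i-y_j)}\prod_{i=1}^N\frac{dx_i}{2\pi\mathrm i}=f(Y).
\]
Indeed, taking residues sets each $x_i$ equal to some $y_j$. The numerator vanishes unless the chosen $y_j$ are all different, and each of the $N!$ remaining residues is $f(Y)$. Now compare Taylor coefficients in $y$ with \eqref{eq:repro}.
\end{proof}

To describe the correction term, introduce the Laurent polynomial in $z$
\begin{equation}\label{eq:Phi}
\Phi(f,g)=\big\langle f[p_k-1+z^{-k}],\;g[p_k+1-z^k]\big\rangle
\end{equation}
and the linear functional $\ell_N(z^j)=(j-N)_+$, where $(x)_+=\max(x,0)$. The \emph{degree} of a Laurent polynomial means its highest exponent of $z$. Then $\ell_N$ annihilates everything of degree at most $N$. Also $\ell_N(z^j-z^{j-1})=1$ for $j>N$, so for any polynomial $P$,
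\begin{equation}\label{eq:ell}
\ell_N\big((z^m-z^{m-1})P(z)\big)=P(1)\qquad(m>N).
\end{equation}

\begin{theorem}\label{thm:key}
Let $f,g\in\cP$ be homogeneous of the same weight. Suppose that either
\begin{enumerate}
\item[(i)] $g\in\cV_N$, or
\item[(ii)] $g=c_mr$ with $m>N$ and $r\in\cV_{N+1}$.
\end{enumerate}
Then
\begin{equation}\label{eq:key}
M_N(f,g)=\langle f,g\rangle-\ell_N\Phi(f,g).
\end{equation}
\end{theorem}

\begin{proof}
The substitution $p_k\mapsto p_k+1-z^k$ is a ring homomorphism under which
\[
H(u)\mapsto H(u)\,\frac{1-uz}{1-u},\qquad C(u)\mapsto C(u)\,\frac{1-u}{1-uz}.
\]
The image of each $h_m$ has degree at most $1$ in $z$. Hence the image of an element of $\cV_d$ has degree at most $d$.

(i) The first entry in \eqref{eq:Phi} has degree at most $0$ and the second has degree at most $N$. So $\ell_N\Phi(f,g)=0$, and Lemma \ref{lem:split} gives \eqref{eq:key}.

(ii) Here $M_N(f,g)=0$, so we must show that $\ell_N\Phi(f,g)=\langle f,g\rangle$. Put $\tilde r=r[p_k+1-z^k]$, a polynomial in $z$ of degree at most $N+1$ which equals $r$ at $z=1$. Writing $[u^m]$ for the coefficient of $u^m$, we have from \eqref{eq:shift}
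\[
\Phi(f,g)=[u^m]\,\frac{1-u}{1-uz}\,\big\langle f[p_k-1+z^{-k}-u^k],\,\tilde r\big\rangle .
\]
The first entry is a polynomial in $z^{-1}$ and $u$ which reduces to $f[p_k-1]$ when $u=z^{-1}$. Therefore
\begin{equation}\label{eq:divide}
f[p_k-1+z^{-k}-u^k]=f[p_k-1]+(z^{-1}-u)F\quad\text{with }F\in\cP[z^{-1},u].
\end{equation}
Since $(z^{-1}-u)/(1-uz)=z^{-1}$, this gives
\begin{equation}\label{eq:twoterms}
\Phi(f,g)=(z^m-z^{m-1})\,\langle f[p_k-1],\tilde r\rangle+z^{-1}\,[u^m]\,(1-u)\langle F,\tilde r\rangle .
\end{equation}
The last term has degree at most $N$, so $\ell_N$ annihilates it. By \eqref{eq:ell}, and then \eqref{eq:shift} at $u=1$,
\[
\ell_N\Phi(f,g)=\langle f[p_k-1],r\rangle=\sum_{j\geq0}\langle f,c_jr\rangle=\langle f,c_mr\rangle,
\]
because $c_jr$ has the weight of $f$ only for $j=m$.
\end{proof}

\section{Averages with a single trace of $U^\dagger$}

As a first application we take $g$ to be one trace. No restriction on the weight is then needed.

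\begin{theorem}[{\cite[Theorem 4.1]{B}}]\label{thm:one}
Let $L\geq2$ and let $\alpha,\beta_1,\ldots,\beta_L$ be positive integers. If $\alpha=\beta_1+\cdots+\beta_L$, then for every $N$
\[
\int_{U(N)}\Tr\big((U^\dagger)^\alpha\big)\prod_{l=1}^L\Tr\big(U^{\beta_l}\big)\,dU=\sum_{\varnothing\neq T\subseteq\{1,\ldots,L\}}(-1)^{|T|}\Big(\sum_{t\in T}\beta_t-N\Big)_+ .
\]
For any other $\alpha$ the integral is zero.
\end{theorem}

\begin{proof}
The last assertion was noted after \eqref{eq:avg}. As $U\mapsto U^\dagger$ preserves Haar measure, the integral is $M_N(f,p_\alpha)$ with $f=p_{\beta_1}\cdots p_{\beta_L}$. From $C(u)H(u)=1$ and $uC'(u)H(u)=-\sum_kp_ku^k$ we obtain
\[
p_\alpha=\sum_{m=0}^\alpha(N-m)\,c_mh_{\alpha-m}.
\]
Since $C=1/H$, each $c_m$ is a combination of products of at most $m$ of the $h_j$. The terms with $m<N$ are therefore of type (i) in Theorem \ref{thm:key}. The term $m=N$ is zero and the others are of type (ii). So \eqref{eq:key} holds for $g=p_\alpha$.

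Because $L\geq2$, the variable $p_\alpha$ does not occur in $f$. Thus $\langle f,p_\alpha\rangle=0$ and
\[
\Phi(f,p_\alpha)=(1-z^\alpha)\prod_l(z^{-\beta_l}-1)=\prod_l(z^{-\beta_l}-1)-\prod_l(1-z^{\beta_l}).
\]
The first product on the right has degree $0$. The integral is therefore $\ell_N\prod_l(1-z^{\beta_l})$, which is the stated sum.
\end{proof}

When $L=1$, both $\langle f,p_\alpha\rangle$ and $\Phi(f,p_\alpha)$ gain the constant $\alpha$, and we recover Dyson's value $\alpha-(\alpha-N)_+=\min(\alpha,N)$.

\section{Averages with two traces of $U$ and two of $U^\dagger$}

For two traces of each kind and arbitrary $N$, the identity \eqref{eq:key} needs a further term, and it is quickest to return to Weyl's formula. We use the familiar rule for multiplying a determinant by a power sum, which underlies the Murnaghan--Nakayama rule \cite[Chapter I]{Ma}. The answer can also be extracted from the cumulant formula of \cite{So}. Throughout this section
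\[
v(x)=(x-N)_+,\qquad\mu(x)=\min(x,N)=x-v(x).
\]

\begin{theorem}[{equivalent to \cite[Theorem 6.1]{B}}]\label{thm:two}
Let $\alpha_1,\alpha_2,\beta_1,\beta_2$ be positive integers with $\alpha_1+\alpha_2=\beta_1+\beta_2=n$. Let $\gamma$ be the least of the four, and put $\varepsilon=\delta(\alpha_1=\beta_1)+\delta(\alpha_1=\beta_2)$. Then for every $N$
\begin{align}
M_N(p_{\alpha_1}p_{\alpha_2},p_{\beta_1}p_{\beta_2})={}&\varepsilon\,\mu(\beta_1)\mu(\beta_2)+v(\alpha_1)+v(\alpha_2)+v(\beta_1)+v(\beta_2)\nonumber\\
&-v(n)-v(|\alpha_1-\beta_1|)-v(|\alpha_1-\beta_2|)-2v(\gamma).\label{eq:two}
\end{align}
\end{theorem}

\subsection{Evaluation of the average}

\begin{proof}
Both sides are unchanged by exchanging the two $\alpha$'s, the two $\beta$'s, or the $\alpha$'s with the $\beta$'s. So we may assume $\alpha_1\leq\beta_1\leq\beta_2\leq\alpha_2$.

Give the torus $|x_1|=\cdots=|x_N|=1$ the uniform measure of mass $1/N!$. The determinants $\det(x_i^{k_s})_{i,s=1}^N$ with integers $k_1>\cdots>k_N$ are then orthonormal. Multiplying such a determinant by $p_k=\sum_ix_i^k$ gives the sum of the $N$ determinants in which the exponent of one column is raised by $k$. By \eqref{eq:weyl}, our average is the inner product of $p_{\alpha_1}p_{\alpha_2}\Delta$ and $p_{\beta_1}p_{\beta_2}\Delta$, where $\Delta=\det(x_i^{-s})_{i,s=1}^N$.

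For $a,b\geq0$, let $\Delta_s^a$ be $\Delta$ with the exponent of column $s$ changed to $a$. Let $\Delta_{s,t}^{a,b}$ have the exponents of two different columns $s,t$ changed to $a,b$. Then
\begin{equation}\label{eq:slater}
p_{\beta_1}p_{\beta_2}\Delta=\sum_{s\leq\mu(n)}\big(1-\delta(s>\beta_1)-\delta(s>\beta_2)\big)\Delta_s^{n-s}+\sum_{\substack{s\leq\mu(\beta_1),\ t\leq\mu(\beta_2)\\s\neq t}}\Delta_{s,t}^{\beta_1-s,\,\beta_2-t},
\end{equation}
with all indices starting at $1$. To see this, raise column $s$ by $\beta_1$ and column $t$ by $\beta_2$. If $s=t$ we get $\Delta_s^{n-s}$ when $s\leq n$, and a repeated column otherwise. If $s\neq t$ and $s>\beta_1$, there is a repeated column unless $t=s-\beta_1$. In that case, exchanging columns $s$ and $t$ gives minus the determinant in which column $s$ is raised twice. The case $s\neq t$, $t>\beta_2$ is symmetric, and the remaining terms form the second sum.

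The same expansion holds for the $\alpha$'s, and determinants of the two kinds are orthogonal to each other. In the first sum, the coefficient for the $\alpha$'s is non-zero only if $s\leq\alpha_1$ or $s>\alpha_2$. It is then $\pm1$ and equals the coefficient for the $\beta$'s. So the first sums contribute
\begin{equation}\label{eq:first}
\mu(\alpha_1)+\mu(n)-\mu(\alpha_2).
\end{equation}

In the second sums, $\Delta_{s,t}^{\alpha_1-s,\,\alpha_2-t}$ is orthogonal to every term except possibly $\Delta_{s,t}^{\beta_i-s,\,\beta_j-t}$ with $(i,j)=(1,2)$ or $(2,1)$. Both determinants are present exactly when $s\leq\mu(\alpha_1)$, $t\leq\mu(\beta_j)$ and $s\neq t$, and their inner product is
\[
\delta(\alpha_1=\beta_i)-\delta(\alpha_1-s=\beta_j-t).
\]
We may include $s=t$ when summing this expression, since the two choices of $(i,j)$ then cancel. The second condition holds for one $s$ if $\beta_j-\alpha_1<t\leq\mu(\beta_j)$, and for none otherwise. So the second sums contribute
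\begin{equation}\label{eq:second}
\varepsilon\,\mu(\beta_1)\mu(\beta_2)-\sum_{j=1}^2\big(\mu(\beta_j)-\mu(\beta_j-\alpha_1)\big).
\end{equation}
Add \eqref{eq:first} and \eqref{eq:second}, and put $\mu(x)=x-v(x)$ everywhere except in the product. The linear terms total $\alpha_1+n-\alpha_2-2\alpha_1=0$, and \eqref{eq:two} remains.
\end{proof}

\subsection{Comparison with the two-swap terms}

We check that \eqref{eq:two} agrees with the expression in \cite[Theorem 6.1]{B}, now with no ordering of the exponents. Since $v(x)+v(-x)=v(|x|)$, the zero- and one-swap terms there add up to the right side of \eqref{eq:two} minus
\[
W=\varepsilon\,v(\beta_1)v(\beta_2)-2v(\gamma).
\]
Put $A=\alpha_1-\beta_2$, $b=\min(\alpha_2,\beta_2)-N$ and $d=|\alpha_1-\beta_1|$, so that $\min(\alpha_1,\beta_1)-N=b+A$. In this notation the remaining (``two-swap'') terms of \cite{B} are $D+E$. The first is
\begin{align*}
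D&=\delta(b\geq2)\,(b+A)_+\sum_{j=-1}^1(-2)^{1-|j|}(d-j)_+(b-1+j)_+\\
&=\delta(b\geq2)\,(b+A)_+\big(b\,\delta(d=0)-2\big).
\end{align*}
The second is zero if $A<0$ or $b\leq0$, and is otherwise given by
\[
\begin{array}{c|cc}
E&A=0&A>0\\\hline
b=1&(d-1)_+&(A+1)\,\delta(d=0)-2\\
b\geq2&b(b+d)&2A
\end{array}
\]
If $b\leq0$ then $W=D=E=0$. If $b\geq1$ then $v(\gamma)=(b+A)_+-(A)_+$, so
\[
W=(b+A)_+\big(b\,\delta(d=0)-2\big)+\delta(A=0)\,b(b+d)+2(A)_+ .
\]
For $b\geq2$ this is $D+E$ term by term. For $b=1$ it is zero when $A<0$ and otherwise reduces to the first row of the table. Hence $W=D+E$ in every case.

\section{Moments of any number of traces}

Let $\cK=\{1,\ldots,K\}$ and $\cL=\{1,\ldots,L\}$. For $R\subseteq\cK$ and $Q\subseteq\cL$ write $R^c=\cK\setminus R$, $Q^c=\cL\setminus Q$ and
\[
G(R,Q)=\sum_{\sigma:R\to Q}\ \prod_{k\in R}\beta_{\sigma(k)}\,\delta(\alpha_k=\beta_{\sigma(k)}),
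\]
the sum being over bijections. Thus $G(R,Q)=0$ unless $|R|=|Q|$, and $G(\varnothing,\varnothing)=1$. For $n\leq2N+1$ the following is \cite[Theorem 7.1]{B}.

\begin{theorem}\label{thm:general}
Let $\alpha_1,\ldots,\alpha_K$ and $\beta_1,\ldots,\beta_L$ be two lists of positive integers with the same sum $n\leq2N+3$. Then
\begin{align}
&\int_{U(N)}\prod_{k=1}^K\Tr\big((U^\dagger)^{\alpha_k}\big)\prod_{l=1}^L\Tr\big(U^{\beta_l}\big)\,dU=G(\cK,\cL)\nonumber\\
&\quad+\sum_{\substack{R\subsetneq\cK,\ Q\subsetneq\cL\\|R|=|Q|}}G(R,Q)\sum_{\substack{S\subsetneq R^c\\\varnothing\neq T\subseteq Q^c}}(-1)^{|T|+|R^c|-|S|-1}\Big(\sum_{t\in T}\beta_t-\sum_{s\in S}\alpha_s-N\Big)_+ .\label{eq:general}
\end{align}
\end{theorem}

\subsection{Zero- and one-swap terms}

\begin{proof}
Let $f=\prod_kp_{\alpha_k}$ and $g=\prod_lp_{\beta_l}$. By Lemma \ref{lem:split}, $g$ is an element of $\cV_N$ of weight $n$ plus a sum of terms $c_mr$, with $m>N$ and $r$ homogeneous of weight $n-m$. If $n-m\leq N+1$ then $r\in\cV_{N+1}$, by the same lemma, because $\cI_{N+1}$ is zero in these weights. So every term is covered by Theorem \ref{thm:key} when $n\leq2N+2$.

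When $n=2N+3$ there is one more case, in which $m=N+1$ and $r$ has weight $N+2$. The lemma then gives $r=r'+\kappa c_{N+2}$ with $r'\in\cV_{N+1}$ and $\kappa\in\mathbb R$. Hence $c_{N+1}r=c_{N+1}r'+c_{N+2}(\kappa c_{N+1})$ is a sum of two terms of type (ii). By linearity, \eqref{eq:key} holds for $f$ and $g$.

It remains to write out \eqref{eq:key}. We have $\langle f,g\rangle=G(\cK,\cL)$. Multiplying out the two entries of \eqref{eq:Phi} gives
\begin{align*}
\Phi(f,g)&=\sum_{R\subseteq\cK,\ Q\subseteq\cL}G(R,Q)\prod_{s\in R^c}(z^{-\alpha_s}-1)\prod_{t\in Q^c}(1-z^{\beta_t})\\
&=\sum_{R\subseteq\cK,\ Q\subseteq\cL}G(R,Q)\sum_{S\subseteq R^c,\ T\subseteq Q^c}(-1)^{|T|+|R^c|-|S|}\,z^{\sum_{t\in T}\beta_t-\sum_{s\in S}\alpha_s}.
\end{align*}
The exponent of $z$ is at most $0$ if $T=\varnothing$. The same is true of non-zero terms with $S=R^c$, since $G(R,Q)\neq0$ forces $\sum_{s\in R^c}\alpha_s=\sum_{t\in Q^c}\beta_t$. These terms, which include all those with $R=\cK$ or $Q=\cL$, are annihilated by $\ell_N$. Applying $-\ell_N$ to the others gives the second line of \eqref{eq:general}.
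\end{proof}

\subsection{The range is best possible}

For every $N$, the formula \eqref{eq:general} fails for some exponents with $n=2N+4$. The expansion just made did not use the bound on $n$. By linearity it is therefore enough to find $f,g$ of weight $2N+4$ for which \eqref{eq:key} is false.

Take $m=N+2$, $f=p_1^{2m}$, $r=c_m$ and $g=c_mr$, so that $M_N(f,g)=0$. Equation \eqref{eq:twoterms} is still valid, and $\ell_N$ still sends its first term to $\langle f,g\rangle$. Now, however, $\tilde r$ is monic of degree $N+2$ in $z$. Hence $\ell_N$ sends the last term to its coefficient of $z^{N+1}$. This is $[u^m](1-u)F_0(u)$, where $F_0$ is obtained from $F$ by setting $z^{-1}$ and all the $p_k$ to zero. By \eqref{eq:divide}, $(1+u)^{2m}=1-uF_0(u)$. Therefore
\[
\langle f,g\rangle-\ell_N\Phi(f,g)=\binom{2m}{m+1}-\binom{2m}{m}\neq0 .
\]

\end{document}
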